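\documentclass[11pt,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title{Simpler periodic traversal in anonymous undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An agent has to visit all $n$ nodes of an anonymous graph periodically, and
the port numbers may be chosen to help it. Czyzowicz et al.\ obtained period
$4\frac13n-4$ for an oblivious agent and $3\frac12n-2$ for an agent with
constant memory. We derive both bounds, in stronger form, from one short lemma
on edge weights. For an oblivious agent the period is at most $4n-4$, which
also recovers the later bound of Kosowski and Navarra. With one bit of memory
the period is at most $2n-2$, which is optimal. Both port numberings are
computed in linear time.
\end{abstract}

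\section{Introduction}

Periodic exploration asks a mobile agent to return again and again to every
node of a network. The nodes have no names. The edges at a node of degree $d$
carry distinct \emph{port numbers} $1,\dots,d$, and the agent is a finite
automaton with a transition function $f$. On entering a node of degree $d$
through port $i$ in state $s$, it takes state $s'$ and leaves through port
$i'$, where $(s',i')=f(s,i,d)$. It may be placed at any node, and it makes its
first move as though it had entered through port~$1$. An agent with one state
is \emph{oblivious}.

No finite automaton explores all graphs under arbitrary port
numbers~\cite{Bu}, so we are allowed to choose them. The aim is to make the
agent repeat a short closed walk through all the nodes. The length of this
walk is the \emph{period}.

\subsection{Our results}

The main result of Czyzowicz et al.~\cite{C} is a port numbering, computable
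in linear time, that gives an oblivious agent period at most $4\frac13n-4$.
Their second upper bound is $3\frac12n-2$, for constant memory. We prove the
bounds $4n-4$ (Theorem~\ref{th:obl}) and $2n-2$ (Theorem~\ref{th:mem}),
respectively, both with linear-time constructions. To our knowledge the bound
$2n-2$ is new. It closes the gap for constant memory left open in~\cite{C}.

Both theorems come from Lemma~\ref{lem:weights}. An ordinary graph search
divides the nodes into groups of one or two, and a backward pass spends at
most two edge traversals per node within each group. This takes the place of
the three-layer partition, the star forests and the amortisation arguments
of~\cite{C}. The only outside fact we use is that a connected graph with even
degrees has an Euler tour, which can be found in linear time.

\subsection{Related work}

For oblivious agents, Dobrev et al.~\cite{D} introduced witness cycles and
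proved the bound $10n$. After~\cite{C}, Kosowski and Navarra~\cite{KN} reached
$4n-2$ by means of a new graph decomposition. The leading constant in
Theorem~\ref{th:obl} is therefore theirs, and our contribution there is the
proof. We have not consulted the full text of~\cite{KN}, and its decomposition
may be related to our groups. For constant memory, the bounds preceding
\cite{C} were $4n-2$, by Ilcinkas~\cite{I}, and $3.75n$, by G\k{a}sieniec et
al.~\cite{G}.

Several ideas below are taken from~\cite{C}: the condition that we call
admissibility, the repair of parities from the leaves of a tree upwards, and
the plan of doubling a spanning tree and treating the remaining edges
separately. Our three kinds of groups echo the three layers of that paper.
Lemma~\ref{lem:merge} is also essentially from there. We prove it with one
edge move, of a kind familiar from graph embeddings~\cite{MT}, instead of the
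two rules \emph{Merge3} and \emph{EatSmall}. Using a reserved port to turn the
agent back is an idea of~\cite{I}, developed in~\cite{G,C}.

\section{Preliminaries}

\subsection{Notation and basic definitions}

Throughout, $G=(V,E)$ is a simple connected graph with $n\ge2$ nodes. A
\emph{weighting} gives each edge weight $0$, $1$ or $2$, and the edge is then
called \emph{unused}, \emph{single} or \emph{two-way}, respectively. A node
with no single edge is \emph{bare}. A weighting is \emph{admissible} if
\begin{itemize}
\item every node has an even number of single edges, and
\item all edges at a bare node are two-way.
\end{itemize}

\subsection{Partition into groups}

\begin{lemma}\label{lem:weights}
Every connected simple graph with $k\ge1$ nodes has an admissible weighting of
total weight at most $2k-2$, and a spanning tree $T$ that contains all two-way
edges and no unused edge. Both can be found in linear time.
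\end{lemma}

\begin{proof}
\emph{Forward pass.} We grow a rooted tree $T$, and call its current nodes
\emph{reached}. To \emph{expand} a reached node is to attach all its unreached
neighbours to it as children. Choose a root, make it the first group, and
expand it. While some reached node $v$ is unexpanded, form the next group $B$
as follows and expand its nodes.
\begin{itemize}
\item If the parent of $v$ is its only reached neighbour, put $B=\{v\}$.
\item Otherwise let $w$ be another reached neighbour, and call $vw$ the
\emph{spare edge} of $B$. Put $B=\{v\}$ if $w$ is already expanded, and
$B=\{v,w\}$ if it is not.
\end{itemize}
At the end $T$ is a spanning tree and the groups partition the nodes.
Moreover:
\begin{enumerate}
\item[(a)] The parent of a node lies in an earlier group.
\item[(b)] The spare edge of $B$ meets every node of $B$ and no later group.
It is not in $T$: when it is chosen, both ends are reached, $v$ has no
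children, and $w$ is not the parent of $v$.
\item[(c)] If $B$ has no spare edge, then all edges at its node are in $T$.
\end{enumerate}

\emph{Backward pass.} Start with all edges unused. Call a node \emph{odd} or
\emph{even} according to its current number of single edges. Treat the groups
$B$ other than the root's, from last to first, in two steps.
\begin{enumerate}
\item If $B$ has a spare edge and some node of $B$ is even, make the spare
edge single.
\item For each $v\in B$, make the edge to its parent single if $v$ is odd, and
two-way if $v$ is even.
\end{enumerate}
By (a) and (b), the nodes of $B$ are now even, and no edge at them changes
afterwards. The root ends up even as well, since the number of odd nodes in a
graph is even. Every edge of $T$ gets weight $1$ or $2$, and every other edge
gets weight $0$ or $1$.

If $B$ has a spare edge, then either that edge becomes single or all nodes of
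$B$ were odd. In both cases no node of $B$ is bare. So by (c) all edges at a
bare node lie in $T$, and are therefore two-way. Thus the weighting is
admissible.

Finally, $B$ spends at most $2|B|$. Indeed, each parent edge costs at most
$2$. If the spare edge is bought, it turns an even node of $B$ odd, and the
parent edge of that node costs only $1$. The root spends nothing, so the total
is at most $2k-2$. Each adjacency list is scanned a constant number of times.
\qed
\end{proof}

\subsection{RH-cycles and witness cycles}\label{s:rh}

The \emph{right-hand (RH) rule} is the oblivious rule
$i\mapsto(i\bmod d)+1$. It depends only on the cyclic order of the edges at
each node. View every edge as two opposite arcs. The rule assigns to each arc
a \emph{successor}, and this map permutes the arcs. Its cycles are the
\emph{RH-cycles}, and one that visits all nodes is a \emph{witness cycle}. A
set of arcs is \emph{closed} if it contains the successor of each of its arcs,
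or equivalently if it is a union of RH-cycles.

Given an admissible weighting, a \emph{cluster} is a connected component of
the graph formed by $V$ and the single edges. A bare node is a cluster by
itself. Orient every other cluster along an Euler tour of its single edges.
Suppose that the tour passes $t\ge1$ times through $v$, entering by $a_j$ and
leaving by $b_j$ for $j=1,\dots,t$. The \emph{standard order} at $v$ is
\[
a_1,\ (\text{two-way edges}),\ b_1,\ a_2,\ b_2,\ \dots,\ a_t,\ b_t,\
(\text{unused edges}).
\]
At a bare node every order is standard.

\begin{lemma}\label{lem:merge}
Suppose that the two-way edges of an admissible weighting of $G$ contain a
spanning tree $S$. Then one can find, in $O(|E|)$ time, cyclic orders with a
witness cycle whose length is at most the total weight.
\end{lemma}

\begin{proof}
Let $A$ consist of the oriented single edges and both arcs of every two-way
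edge, so that $|A|$ is the total weight. Start with standard orders. Every
$a_j$ and every two-way edge is followed by a two-way edge or by some $b_j$,
so $A$ is closed. Take any RH-cycle $W\subseteq A$. We enlarge $W$ while
keeping $A$ closed.

If $W$ misses a node, then some edge $e=vw$ of $S$ has $v$ on $W$ and $w$ off
$W$. For an edge $g$ at $v$, write $\inn(g)$ and $\out(g)$ for its arcs into
and out of $v$. Let $e^-$ and $e^+$ be the edges just before and after $e$ at
$v$. Choose an edge $g$ by which $W$ enters $v$, and let $h$ be the next edge.
The cycle $W$ contains neither arc of $e$, hence not $\inn(e^-)$ either, so
$g\notin\{e,e^-\}$.

Move $e$ to the position between $g$ and $h$. Only three successors change:
\[
\begin{array}{llll}
\text{before:}\quad & \inn(e^-)\to\out(e),\quad & \inn(e)\to\out(e^+),\quad
  & \inn(g)\to\out(h);\\[2pt]
\text{after:} & \inn(e^-)\to\out(e^+),\quad & \inn(e)\to\out(h),
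  & \inn(g)\to\out(e).
\end{array}
\]
All these arcs lie in $A$, because $A$ was closed and contains $W$ and both
arcs of $e$. Hence $A$ remains closed. The walk along $W$ from $\out(h)$ round
to $\inn(g)$ is unchanged, and it now continues along $e$ to $w$. So the new
RH-cycle through $\inn(g)$ lies in $A$, contains all of $W$, and visits $w$.
Call it $W$ and repeat until all nodes are visited.

For the running time, root $S$ at a node of the initial cycle and examine its
edges in preorder. Keep the orders in doubly linked lists, and store at each
node of $W$ one edge by which $W$ enters it. A move takes constant time and
inserts into $W$ a segment from $\out(e)$ to $\inn(e)$. Only this segment has
to be scanned, so each arc is scanned at most once. \qed
\end{proof}

\section{Oblivious periodic traversal}

\begin{theorem}\label{th:obl}
For every $G$ one can compute in $O(|E|)$ time a port numbering under which
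the RH rule visits all nodes with period at most $4n-4$.
\end{theorem}

\begin{proof}
Take any spanning tree $S$ of $G$ and make its edges two-way. Weight each
component of $(V,E\setminus E(S))$ by Lemma~\ref{lem:weights}. Adding two-way
edges preserves admissibility, so we obtain an admissible weighting of $G$.
Its total weight is at most $(2n-2)+(2n-2)$. Lemma~\ref{lem:merge} gives a
witness cycle of length at most $4n-4$. Number the ports of each node in
cyclic order, beginning with an edge by which this cycle enters. Then the
agent follows the cycle from any starting node. \qed
\end{proof}

\section{Periodic traversal with constant memory}

With one bit of memory we can dispense with the extra tree $S$. The automaton
$\mathcal A$ has states $0$ and $1$, and its transition function is
\[
f(s,i,d)=
\begin{cases}
(1,\ i) & \text{if } s=0 \text{ and } i=d\ge3 \quad(\text{a \emph{bounce}}),\\
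(1,\ (i\bmod d)+1) & \text{if } i=1,\\
(0,\ (i\bmod d)+1) & \text{otherwise.}
\end{cases}
\]
Thus $\mathcal A$ obeys the RH rule except when it bounces. It leaves a node
in state $1$ exactly when it has bounced there or has entered through
port~$1$.

\paragraph{Port numbering.}
Apply Lemma~\ref{lem:weights} to $G$ itself. Root $T$ afresh at a node that is
not bare, or anywhere if all nodes are bare. In each cluster choose one node
of least depth as its \emph{top}. Every two-way edge lies in $T$, so it joins
a node $c$ to its parent $p$. There are three cases.
\begin{itemize}
\item If $c$ is a top, call the edge a \emph{link}.
\item If $c$ is not a top and $p$ is bare, call the edge a \emph{stub}.
\item Otherwise neither end is bare, since bare nodes are tops. Make the edge
unused. The weighting stays admissible.
\end{itemize}
The parent edge of a top other than the root leaves its cluster, so it is not
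single. It is therefore a link, and it leads to a cluster whose top has
smaller depth.

Number the ports of each node $c$ from $1$ in a standard order, with two
provisions.
\begin{enumerate}
\item[(L)] If the parent edge of $c$ is a link, it gets port $2$, or port $1$
if it is the only edge at $c$. (If $c$ is not bare, this just puts the link
first among the two-way edges.)
\item[(S)] If the parent edge of $c$ is a stub, it is moved to the last port.
This port number is at least $3$, because $c$ also has two single edges.
\end{enumerate}

\begin{lemma}\label{lem:walk}
Follow the RH rule, but turn back on reaching the lower end of a stub. This
rule has a closed walk $W$ of length at most $2n-2$ that enters every node
through port~$1$.
\end{lemma}

\begin{proof}
An excursion down a stub returns at once. We show, by induction from the
deepest tops upwards, that an excursion down a link also returns by that link.
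Let the link lead to the top $c$ of a cluster $K$. By induction, all
excursions down links and stubs from nodes of $K$ return by the edges on which
they left.

If $c$ is bare, the walk therefore takes its other edges in turn and goes back
up. Otherwise it enters $c$ through port $2$, takes the remaining two-way
edges of $c$, and leaves by $b_1$. It then follows the Euler tour of $K$,
taking the downward two-way edges of each other node between that node's $a_1$
and $b_1$. The tour ends with the edge $a_1$ of $c$, which has port $1$, and
the walk goes back up through port $2$. In both cases it has used every single
edge of $K$ once, and has made one excursion along every link and stub leading
down from $K$.

The same description, without the upward link, gives a closed walk $W$ from
the cluster of the root. Links connect every cluster to this one, so $W$ uses
each single edge once and each link and stub once in each direction. Its
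length is thus the total weight, which is at most $2n-2$. Port $1$ is the edge
$a_1$ or a two-way edge at a bare node, so $W$ enters through it. \qed
\end{proof}

\begin{theorem}\label{th:mem}
For every $G$ one can compute in $O(|E|)$ time a port numbering under which
the two-state automaton $\mathcal A$ visits all nodes with period at most
$2n-2$. On a tree with $n$ nodes no agent has a smaller period.
\end{theorem}

\begin{proof}
The numbering above takes linear time. The first move of $\mathcal A$, made as
though from port $1$, is a move of $W$ whatever the initial state. Suppose
that $\mathcal A$ has followed $W$ so far. By (S), the two rules can differ
only on entering a node $v$ through its last port $d\ge3$.

\emph{The node $v$ is not bare.} Its last edge is $b_t$, an unused edge, or a
stub to its parent, and $W$ can enter only by the stub. The parent $p$ is
bare, so it is not the root, and by (L) its port $2$ holds its own parent
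edge. Hence the agent, which left $p$ by another port, had not entered $p$
through port $1$. Nor had it bounced at $p$, as $p$ is not the lower end of a
stub. It arrives at $v$ in state $0$ and bounces, as $W$ does.

\emph{The node $v$ is bare.} By (L) its last edge is not its parent edge, so
the agent comes from a child $c$. If the edge is a stub, the agent has just
bounced at $c$. If it is a link, then by (L) the agent had entered $c$ through
port $1$. Either way it arrives in state $1$ and obeys the RH rule, as $W$
does.

So $\mathcal A$ follows $W$ forever. Its state is determined by its position
on $W$, and the period is the length of $W$. Finally, a closed walk through
all nodes of a tree crosses each of the $n-1$ edges at least twice. \qed
\end{proof}

\section{Further discussion}

Czyzowicz et al.~\cite{C} also prove a lower bound of $2.8n-O(1)$ for
oblivious agents, a separate result that we neither use nor reprove. Together
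with Theorem~\ref{th:mem}, it shows that one bit is exactly the memory needed
for the optimal worst-case period $2n-2$. For oblivious agents the leading
constant remains between $2.8$ and $4$. Admissibility alone cannot settle it:
the graph $K_{2,3}$ has an admissible weighting of total weight $8$, but its
witness cycles have length $12$~\cite{C}. An improvement along the present
lines would need a cheaper way to join the clusters than doubling a whole
spanning tree.

\begin{thebibliography}{9}

\bibitem{Bu}
L.~Budach. Automata and labyrinths.
\emph{Mathematische Nachrichten} 86 (1978), 195--282.

\bibitem{C}
J.~Czyzowicz, S.~Dobrev, L.~G\k{a}sieniec, D.~Ilcinkas, J.~Jansson,
R.~Klasing, I.~Lignos, R.~Martin, K.~Sadakane, W.-K.~Sung.
More efficient periodic traversal in anonymous undirected graphs.
arXiv:0905.1737 (2009). Journal version:
\emph{Theoretical Computer Science} 444 (2012), 60--76.

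\bibitem{D}
S.~Dobrev, J.~Jansson, K.~Sadakane, W.-K.~Sung.
Finding short right-hand-on-the-wall walks in graphs.
\emph{Proc.\ SIROCCO 2005}, LNCS 3499, 127--139.

\bibitem{G}
L.~G\k{a}sieniec, R.~Klasing, R.~Martin, A.~Navarra, X.~Zhang.
Fast periodic graph exploration with constant memory.
\emph{Journal of Computer and System Sciences} 74 (2008), 808--822.

\bibitem{I}
D.~Ilcinkas. Setting port numbers for fast graph exploration.
\emph{Theoretical Computer Science} 401 (2008), 236--242.

\bibitem{KN}
A.~Kosowski, A.~Navarra.
Graph decomposition for memoryless periodic exploration.
\emph{Algorithmica} 63 (2012), 26--38. doi:10.1007/s00453-011-9518-1.

\bibitem{MT}
B.~Mohar, C.~Thomassen. \emph{Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\end{thebibliography}
\end{document}
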